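\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\bf T}}
\newcommand{\dd}{{\bf d}_r}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stochastic optimal transport with superquadratic growth cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pairs of marginals for which stochastic optimal transport (SOT) with cost $|u|^r$, $r>2$, has a finite value. The answer was known only for $r\le2$. For any uniformly nondegenerate Lipschitz diffusion matrix, the value is finite if and only if the Monge--Kantorovich cost is finite and the terminal law has a density whose $r$th root belongs to $W^{1-2/r,r}$. We obtain this from matching upper and lower estimates, which also yield the short--time and zero--noise limits. For Brownian noise we prove that F\"ollmer's drift, which is optimal for the quadratic cost, is optimal up to a dimension--free factor for a whole class of costs of at least quadratic growth simultaneously. The factor for $|u|^r$ is at most $(3r)^r$. This gives a static description of SOT up to a constant, a finiteness criterion for all these costs, and dimension--free bounds for the long--time limit.
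\end{abstract}

\section{Introduction}\label{sec:1}

Fix $d\ge1$ and a bounded Borel function $\sigma:[0,\infty)\times\R^d\to M(d,\R)$, and put $a:=\sigma\sigma^*$. For $T>0$, we write $\cA_T$ for the class of continuous semimartingales of the form
\begin{equation}\label{sde}
dX(t)=u_X(t)dt+\sigma(t,X(t))dB(t),\quad 0<t<T.
\end{equation}
The Brownian motion $B$ and the progressively measurable drift $u_X$ live on a filtered probability space $(\Omega,(\mathcal F_t))$ that may vary with $X$. The law of a random variable $Y$ is $P^Y$. The Borel probability measures on $\R^d$ form the set $\cP(\R^d)$, and those with a finite $r$th moment form $\cP_r(\R^d)$. For $P,Q\in\cP(\R^d)$, let $\Pi(P,Q)$ be the set of their couplings and
$$\cA_T(P,Q):=\{X\in\cA_T:P^{X(0)}=P,\ P^{X(T)}=Q\}.$$

\begin{definition}[Stochastic optimal transport]
For a convex nondecreasing $\Phi:[0,\infty)\to[0,\infty)$,
\begin{align*}
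V_\Phi(T,P,Q)&:=\inf\left\{E\left[\int_0^T\Phi(|u_X(t)|)dt\right]:X\in\cA_T(P,Q)\right\},\\
\T_\Phi(P,Q)&:=\inf\left\{\int\Phi(|y-x|)\mu(dxdy):\mu\in\Pi(P,Q)\right\},
\end{align*}
with $\inf\emptyset:=\infty$. The subscript $r$ stands for $\Phi(s)=s^r$, here and below.
\end{definition}

The existence theory of SOT starts from the hypothesis that the value is finite (see \cite{M21,MT06,TT13}). The first question is therefore which marginals satisfy it. In other words, which laws can a diffusion reach with an $r$th integrable drift? We recall the three known answers. For subquadratic costs the noise is no obstruction.

\begin{theorem}[Propositions 2.1--2.2 and Corollary 2.1 in \cite{M23}]\label{known1}
Let $r\in[1,2)$, and let $\sigma$ be continuous and uniformly Lipschitz in $x$. Then $V_r(T,P,Q)<\infty$ if and only if $\T_r(P,Q)<\infty$. In that case $T^{r-1}V_r(T,P,Q)\to\T_r(P,Q)$ as $T\to0$.
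\end{theorem}

The case $r=2$ is Schr\"odinger's problem. Let $H$ denote relative entropy. Let $g_A$ be the centered Gaussian density with covariance matrix $A$, and $g_s:=g_{sI}$.

\begin{theorem}[see \cite{F88,L14,M21}]\label{known2}
If $\sigma=I$, then
\begin{equation}\label{schr}
V_2(T,P,Q)=2\inf\{H(\mu\,|\,P(dx)g_T(y-x)dy):\mu\in\Pi(P,Q)\}.
\end{equation}
For $P,Q\in\cP_2(\R^d)$, this is finite if and only if $Q(dx)=q(x)dx$ and $\int q\log q\,dx<\infty$.
\end{theorem}

For $r>2$ there is a sufficient condition. For a probability density $q$, put
$$I_\Phi(q):=\int_{\R^d}\Phi(|D\log q(x)|)q(x)dx.$$

\begin{theorem}[\cite{M15}; see Theorem 1.1 in \cite{M23}]\label{known3}
Let $r>1$, and let $\sigma\in C_b^{1,2}$ be uniformly nondegenerate. If $P,Q\in\cP_r(\R^d)$ both have absolutely continuous densities with finite $I_r$, then $V_r(T,P,Q)<\infty$ and
$$\limsup_{T\to0}T^{r-1}V_r(T,P,Q)\le4^{r-1}\int|y-x|^rP(dx)Q(dy).$$
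\end{theorem}

In the opposite direction, an $r$th integrable drift is known to give Lebesgue and Sobolev estimates for the solution of the Fokker--Planck equation (see \cite{BKRS,CG20}). To our knowledge, no condition that is both necessary and sufficient was available for any $r>2$.

In this paper we give such a condition for every $r>2$. Set
\begin{equation}\label{Nr}
N_r(Q):=\int_{\R^d\times\R^d}\frac{|q(x)^{1/r}-q(y)^{1/r}|^r}{|x-y|^{d+r-2}}dxdy
\end{equation}
if $Q(dx)=q(x)dx$, and $N_r(Q):=\infty$ if $Q$ has no density. Thus $N_r(Q)<\infty$ means that $q^{1/r}\in W^{1-2/r,r}(\R^d)$. We prove that, for all $P,Q\in\cP(\R^d)$,
\begin{equation}\label{twosided}
V_r(T,P,Q)+T^{1-r/2}\asymp T^{1-r}\T_r(P,Q)+N_r(Q)+T^{1-r/2}
\end{equation}
(see Theorem \ref{main1} in section \ref{sec:2.1}). Together with Theorems \ref{known1} and \ref{known2}, this describes the reachable laws for all power costs. The hypothesis of Theorem \ref{known3} says that the $r$th roots of both densities lie in $W^{1,r}$. By (\ref{twosided}), no regularity of $P$ is needed, and the exact order of regularity for $Q$ is $1-2/r$. We also identify the short--time and zero--noise limits whenever the value is finite (see Corollary \ref{cor:limits}). For earlier zero--noise limits with general convex costs, see \cite{BLT20}.

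Our second result concerns the static formula (\ref{schr}). That formula holds because, for the quadratic cost, Brownian bridges are the cheapest way to realize a given joint law of the endpoints. The usual proof is the chain rule for relative entropy, which has no counterpart for other costs. (See \cite{HT25} for the same difficulty when entropy is replaced by another divergence.) We prove that Brownian bridges remain cheapest up to a factor that depends only on the growth exponent of the cost, and in particular not on the dimension (see Theorem \ref{main2} in section \ref{sec:2.2}). We deduce a finiteness criterion for general $\Phi$. We also show that for $r>2$ the value $V_r(T,P,Q)$ has a limit as $T\to\infty$, which is independent of $P$ and comparable to $N_r(Q)$ (see Corollary \ref{cor:Phi} and Theorem \ref{main3}). For $r\in[1,2)$ the value tends to infinity, by Theorem 2.1 in \cite{M23}.

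Several ingredients come from earlier work.
\begin{itemize}
\item The exponent $1-2/r$ is that of the classical trace theorem for the heat equation.
\item Freezing the coefficients near the terminal time to study a density is an idea of Fournier and Printems \cite{FP10}, developed in \cite{DR14}. We apply it on all scales, in an $L^r$ Hellinger distance, and close the estimate by a contraction from one scale to the next.
\item Our upper estimate combines heat flow and displacement interpolation, as is done for $r=2$ in \cite{EMR15}. It uses the superposition principle \cite{Tr16}, as in \cite{M21}.
\item The martingale property of F\"ollmer's drift is well known (see \cite{F88,Le13}). So is the use of space--time martingales for dimension--free $L^r$ bounds on linear singular integrals (see \cite{BM03}). The new point in Theorem \ref{main2} is a differential inequality for the cost of F\"ollmer's drift along an arbitrary controlled process (Lemma \ref{lem:key}).
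\end{itemize}

Section \ref{sec:2} contains the statements, section \ref{sec:3} the lemmas, and section \ref{sec:4} the proofs.

\section{Main result}\label{sec:2}

We use the following assumptions, in which $\|\cdot\|$ is the Hilbert--Schmidt norm.

\medskip\noindent
(A1) There exist $0<\lambda\le\Lambda$ and $K\ge0$ such that, for all $t,x,y$,
$$\lambda I\le a(t,x)\le\Lambda I,\qquad\|\sigma(t,x)-\sigma(t,y)\|\le K|x-y|.$$

\noindent
(A1)' $\sigma=I$.

\medskip\noindent
(A2) $\Phi\in C^2([0,\infty))$, $\Phi(0)=\Phi'(0)=0$, and there exists $p\ge2$ such that
$$0<\Phi'(s)\le s\Phi''(s)\le(p-1)\Phi'(s),\quad s>0.$$

For example, $\Phi(s)=s^r\log^\alpha(e+s)$ satisfies (A2) for $r\ge2$ and $\alpha\ge0$. For $\Phi(s)=s^r$ we take $p=r$.

\subsection{SOT with superquadratic power cost}\label{sec:2.1}

\begin{theorem}\label{main1}
Suppose that (A1) holds, and let $r>2$ and $T>0$. There exists $C>0$, depending only on $d,r,\lambda,\Lambda$ and an upper bound of $K^2T$, such that for any $P,Q\in\cP(\R^d)$ and $\varepsilon\in(0,1/4]$,
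\begin{align}
N_r(Q)&\le C\{V_r(T,P,Q)+T^{1-r/2}\},\label{low1}\\
\T_r(P,Q)^{1/r}&\le\{T^{r-1}V_r(T,P,Q)\}^{1/r}+CT^{1/2},\label{low2}\\
V_r(T,P,Q)^{1/r}&\le\frac{\{T^{1-r}\T_r(P,Q)\}^{1/r}}{1-3\varepsilon}+CN_r(Q)^{1/r}+C\varepsilon^{-1/2}T^{1/r-1/2}.\label{up}
\end{align}
In particular, (\ref{twosided}) holds, and the following are equivalent.

\noindent(i) $V_r(T,P,Q)<\infty$.

\noindent(ii) $\T_r(P,Q)<\infty$, and $Q$ has a density $q$ with $q^{1/r}\in W^{1-2/r,r}(\R^d)$.

\noindent(iii) There exist a Borel function $b$ and $X\in\cA_T(P,Q)$ such that $u_X(t)=b(t,X(t))$ and $E[\int_0^T|b(t,X(t))|^rdt]<\infty$.
\end{theorem}

The inequality (\ref{low2}) is contained in Proposition 2.2 of \cite{M23}. The new estimates are (\ref{low1}) and (\ref{up}).

\begin{remark}
(i) The reachable laws depend neither on $T$ nor on $\sigma$. The same criterion clearly applies to any Lagrangian with $c|u|^r-c'\le L(t,x;u)\le C|u|^r+C'$, where $c>0$.

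(ii) If $Q$ is the uniform law on a ball $O$, then $N_r(Q)$ is comparable to $\int_O{\rm dist}(x,\partial O)^{2-r}dx$. Hence $Q$ can be reached from $P\in\cP_r(\R^d)$ if and only if $r<3$.

(iii) By the Sobolev embeddings (see \cite{DPV12}), a reachable density satisfies $q\in L^{d/(d+2-r)}$ if $2<r<d+2$. If $r>d+2$, then $q^{1/r}$ is H\"older continuous of order $1-(d+2)/r$. The threshold $r=d+2$ is conjugate to the critical exponent $(d+2)/(d+1)$ of the viscous Hamilton--Jacobi equation (see \cite{BD14}).
\end{remark}

Let $V_r^\eta$ be defined as $V_r$, with $\sqrt\eta\,\sigma$ in place of $\sigma$.

\begin{corollary}\label{cor:limits}
Suppose that (A1) holds, $r>2$ and $P,Q\in\cP(\R^d)$. If $N_r(Q)<\infty$, then
$$\lim_{T\to0}T^{r-1}V_r(T,P,Q)=\T_r(P,Q),\qquad\lim_{\eta\to0}V_r^\eta(T,P,Q)=T^{1-r}\T_r(P,Q).$$
If $N_r(Q)=\infty$, then $V_r^\eta(T,P,Q)=\infty$ for all $T,\eta>0$.
\end{corollary}

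\subsection{Comparison with Schr\"odinger's problem}\label{sec:2.2}

In this section $\sigma=I$. For $Q\in\cP(\R^d)$ and $0<t<T$, put
\begin{align*}
h_{T,Q}(t,y)&:=\int_{\R^d}\frac{g_{T-t}(z-y)}{g_T(z)}Q(dz),\\
F_\Phi(T,Q)&:=\int_0^T\int_{\R^d}\Phi(|D\log h_{T,Q}(t,y)|)\,h_{T,Q}(t,y)g_t(y)dydt.
\end{align*}
The vector field $D\log h_{T,Q}$ is F\"ollmer's drift from $0$ to $Q$, and $F_\Phi(T,Q)$ is its cost.

Let $\mu\in\Pi(P,Q)$ be the law of $(Y,Z)$, and let $\mu_x$ be the conditional law of $Z-Y$ given $Y=x$. Take an independent Brownian bridge $\beta$ from $0$ to $0$ on $[0,T]$, and set
\begin{equation}\label{bridge}
X^\mu(t):=Y+\frac tT(Z-Y)+\beta(t).
\end{equation}
Given $Y=x$, the process $X^\mu-x$ is an h--path process with drift $D\log h_{T,\mu_x}$ and one--time densities $h_{T,\mu_x}(t,\cdot)g_t$ (see \cite{F88}). So the cost of $X^\mu$ is $\int F_\Phi(T,\mu_x)P(dx)$. We consider the static problem
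$$\overline V_\Phi(T,P,Q):=\inf\left\{\int_{\R^d}F_\Phi(T,\mu_x)P(dx):\mu\in\Pi(P,Q)\right\}.$$
Since $F_2(T,Q)=2H(Q|g_T)$, the identity (\ref{schr}) says that $V_2=\overline V_2$.

\begin{theorem}\label{main2}
Suppose that (A1)' and (A2) hold. There exists $C_p$, depending only on $p$, such that for any $d\ge1$, $T>0$, $P,Q\in\cP(\R^d)$ and $X\in\cA_T(P,Q)$,
\begin{equation}\label{foll}
\int_{\R^d}F_\Phi(T,\mu_x)P(dx)\le C_pE\left[\int_0^T\Phi(|u_X(t)|)dt\right],
\end{equation}
where $\mu:=P^{(X(0),X(T))}$. In particular,
\begin{equation}\label{static}
V_\Phi(T,P,Q)\le\overline V_\Phi(T,P,Q)\le C_pV_\Phi(T,P,Q).
\end{equation}
For $\Phi(s)=s^r$, $r\ge2$, one can take $C_p=(3r)^r$.
\end{theorem}

\begin{remark}
For $P=\delta_0$ the theorem says the following. The $L^r$ norm of F\"ollmer's drift is at most $3r$ times that of any adapted drift with the same terminal law, for all $r\ge2$ at once. We do not claim that $3r$ is the best constant, and we do not know whether a dimension--free bound holds for all $r\in(1,2)$.
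\end{remark}

\begin{corollary}\label{cor:Phi}
Suppose that (A1)' and (A2) hold. For any $T>0$ and $P,Q\in\cP(\R^d)$, $V_\Phi(T,P,Q)$ is finite if and only if
\begin{equation}\label{crit}
\T_\Phi(P,Q)<\infty\quad\hbox{and}\quad\int_0^1I_\Phi(Q*g_s)ds<\infty.
\end{equation}
\end{corollary}

For $\Phi(s)=s^2$ and $Q\in\cP_2(\R^d)$, the second condition is finiteness of the entropy, by de Bruijn's identity. The next result describes the long--time behavior.

\begin{theorem}\label{main3}
Suppose that (A1)' holds and $r>2$. For any $P,Q\in\cP_r(\R^d)$, the limit
$$\mathcal S_r(Q):=\lim_{T\to\infty}V_r(T,P,Q)\in[0,\infty]$$
exists and does not depend on $P$. It satisfies
\begin{equation}\label{long}
\mathcal S_r(Q)\le\int_0^\infty I_r(Q*g_s)ds\le(3r)^r\mathcal S_r(Q).
\end{equation}
Moreover, $C^{-1}N_r(Q)\le\mathcal S_r(Q)\le CN_r(Q)$ for some $C=C(d,r)$.
\end{theorem}

\section{Lemmas}\label{sec:3}

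We begin with the superposition principle.

\begin{lemma}[Theorem 2.5 in \cite{Tr16}]\label{lem:sup}
Suppose that (A1) holds. Let $\{\rho_t\}_{0\le t\le T}\subset\cP(\R^d)$ be weakly continuous, and let $b$ be a Borel function with $\int_0^T\int|b|d\rho_tdt<\infty$. Suppose that, in the sense of distributions,
\begin{equation}\label{FP}
\partial_t\rho=\frac12\sum_{i,j}\partial_i\partial_j(a_{ij}\rho)-\dv(b\rho).
\end{equation}
Then there exists $X\in\cA_T$ with $u_X(t)=b(t,X(t))$ and $P^{X(t)}=\rho_t$ for all $t$.
\end{lemma}

The cited theorem gives a solution of the martingale problem, and $B$ is recovered as $\int\sigma^{-1}(dX-b\,dt)$. Conversely, the marginals of a process $X\in\cA_T$ with integrable drift solve (\ref{FP}) with $b(t,x)=E[u_X(t)|X(t)=x]$. Weakly continuous solutions on adjacent intervals can be concatenated. Hence, by Jensen's inequality, under (A1)',
\begin{equation}\label{glue}
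V_r(T+S,P,Q)\le V_r(T,P,R)+V_r(S,R,Q).
\end{equation}

In the next two lemmas $r>2$, and $G$ is a standard Gaussian vector. For probability densities $q,q'$, put
$$\dd(q,q'):=\|q^{1/r}-(q')^{1/r}\|_{L^r(\R^d)},\qquad\omega_q(h):=\dd(q(\cdot+h),q).$$
Then $N_r(q\,dx)=\int\omega_q(h)^r|h|^{2-d-r}dh$. If $q'$ is positive and $C^1$, then $\|D(q')^{1/r}\|_{L^r}\le I_r(q')^{1/r}$, and so
\begin{equation}\label{mod}
\omega_q(h)\le2\dd(q,q')+|h|I_r(q')^{1/r}.
\end{equation}

\begin{lemma}\label{lem:basic}
(i) For $R\in\cP(\R^d)$ and $s>0$, $I_\Phi(R*g_s)\le E[\Phi(|G|/\sqrt s)]$. For a positive $C^1$ density $q$, $I_r(q*g_s)\le I_r(q)$.

\noindent(ii) If $q,q'$ are random probability densities, then $\dd(E[q],E[q'])^r\le E[\dd(q,q')^r]$.

\noindent(iii) There exists $C=C(d,r,\lambda,\Lambda)$ such that, if $\frac{\lambda s}4I\le A,A'\le\Lambda sI$, then
$$\dd(g_A(\cdot-x),g_{A'}(\cdot-x'))\le C\left(s^{-1/2}|x-x'|+s^{-1}\|A-A'\|\right).$$
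\end{lemma}

\begin{proof}
(i) Let $Y$ have law $R$ and be independent of $G$. Then
$$D\log(R*g_s)(y)=-E[G/\sqrt s\,|\,Y+\sqrt sG=y].$$
If $R=q\,dx$ and $I_r(q)<\infty$, this also equals $E[D\log q(Y)|Y+\sqrt sG=y]$. Apply Jensen's inequality.

(ii) For each $x$, apply the reverse triangle inequality in $L^r(\Omega)$ to $q(x)^{1/r}$ and $q'(x)^{1/r}$. Then integrate the $r$th power in $x$.

(iii) By scaling we may take $s=1$. On the convex set of parameters considered, the map $(x,A)\mapsto g_A(\cdot-x)^{1/r}\in L^r(\R^d)$ has a bounded derivative.
\end{proof}

The following is a Bernstein--type inequality for the distance $\dd$.

\begin{lemma}\label{lem:bern}
There exists $C_0=C_0(d,r)\ge1$ such that, for any probability density $q$, any positive $C^1$ probability density $q'$ and any $s>0$,
\begin{align}
I_r(q*g_s)^{1/r}&\le C_0\{I_r(q')^{1/r}+s^{-1/2}\dd(q,q')\},\label{bern}\\
\int_0^\infty I_r(q*g_s)ds&\le C_0N_r(q\,dx).\label{heat}
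\end{align}
\end{lemma}

\begin{proof}
Put $f:=q^{1/r}$, $m:=q*g_s$ and $c:=f*g_s$, so that $c^r\le m$. Since $\int zg_s(z)dz=0$,
$$Dm(y)=-\int\{f(y-z)^r-c(y)^r\}\frac zsg_s(z)dz.$$
We have $|f^r-c^r|\le r|f-c|(f^r+c^r)^{1-1/r}$. By H\"older's inequality,
$$|Dm(y)|^r\le r^r(2m(y))^{r-1}\int|f(y-z)-c(y)|^r\left|\frac zs\right|^rg_s(z)dz.$$
Next we use
$$|f(y-z)-c(y)|^r\le\int|f(y-z)-f(y-z')|^rg_s(z')dz'$$
and $|z|^rg_s(z)\le Cs^{r/2}g_{2s}(z)$. Dividing by $m^{r-1}$ and integrating in $y$, we get
\begin{equation}\label{Iomega}
I_r(q*g_s)\le Cs^{-r/2}\int\omega_q(h)^rg_{3s}(h)dh.
\end{equation}
Now (\ref{mod}) and Minkowski's inequality give (\ref{bern}). Since $\int_0^\infty s^{-r/2}g_{3s}(h)ds$ is a constant multiple of $|h|^{2-d-r}$, integrating (\ref{Iomega}) in $s$ gives (\ref{heat}).
\end{proof}

We turn to the lemmas for Theorem \ref{main2}. Under (A2), put $\phi(v):=\Phi(|v|)$ for $v\in\R^d$, and $\psi(s):=\Phi'(s)/s$ with $\psi(0):=\Phi''(0)$. Then $\psi$ is continuous and nondecreasing, $\phi\in C^2(\R^d)$, and
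\begin{equation}\label{Phi}
\begin{gathered}
2\Phi(s)\le s\Phi'(s)\le p\Phi(s),\qquad\Phi(\kappa s)\le\kappa^p\Phi(s)\quad(\kappa\ge1),\\
0\le D^2\phi(v)\le(p-1)\psi(|v|)I.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:mart}
Suppose that (A2) holds. There exist $C_p',C_p''$, depending only on $p$, with the following properties.

\noindent(i) For $v,w\in\R^d$,
$$\frac32\phi(v)+\langle D\phi(v),w-v\rangle\le C_p'\phi(w).$$

\noindent(ii) Let $M,N$ be continuous $\R^d$--valued martingales on $[t_0,t_1]$ with moments of all orders, and put $\langle N\rangle:=\sum_j\langle N_j\rangle$. Then
$$(p-1)E\left[\int_{t_0}^{t_1}\psi(|M|)d\langle N\rangle\right]\le\frac13E[\phi(M(t_1))]+C_p''E[\phi(N(t_1))].$$

\noindent For $\Phi(s)=s^r$, one can take $C_p'=e$ and $C_p''=(3r)^r/3$.
\end{lemma}

\begin{proof}
(i) Put $x:=|v|$ and $y:=|w|$. By (\ref{Phi}), the left side is at most
$$(y-x/4)\Phi'(x)\le y\Phi'(4y)\le p4^{p-1}\Phi(y).$$
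For $\Phi(s)=s^r$ it is at most
$$\max_{x\ge0}\left\{\left(\tfrac32-r\right)x^r+rx^{r-1}y\right\}=\left(1+\frac1{2r-3}\right)^{r-1}y^r\le ey^r.$$

(ii) Put $M^*(t):=\sup_{t_0\le s\le t}|M(s)|$, and write $M^*,M_1,N_1$ for the values at $t_1$. The process $\psi(M^*(t))$ is continuous and nondecreasing. It\^o's formula for $\psi(M^*(t))|N(t)|^2$ therefore gives
\begin{equation}\label{carl}
E\left[\int_{t_0}^{t_1}\psi(|M|)d\langle N\rangle\right]\le E[\psi(M^*)|N_1|^2].
\end{equation}

First let $\Phi(s)=s^r$, and let $x,y$ be the $L^r(\Omega)$ norms of $M_1,N_1$. We use H\"older's and Doob's inequalities and $(r/(r-1))^{r-2}\le e$. They show that $(r-1)$ times the right side of (\ref{carl}) is at most $er^2x^{r-2}y^2$. This is at most $x^r/3$ if $x\ge3ry$, and at most $(3r)^ry^r/3$ otherwise.

For general $\Phi$, put $\Theta(x):=\int_0^x\psi(s)ds$. Since $\psi$ is nondecreasing, $x\Theta(x)\le2\Phi(x)$. Multiply Doob's inequality $sE[1_{\{M^*>s\}}]\le E[|M_1|1_{\{M^*>s\}}]$ by $\psi(s)$ and integrate in $s$. Distinguishing whether or not $|M_1|\le M^*/4$, we obtain
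$$E[\Phi(M^*)]\le E[|M_1|\Theta(M^*)]\le\frac12E[\Phi(M^*)]+\frac12E[\Phi(4|M_1|)].$$
Thus $E[\Phi(M^*)]\le4^pE[\phi(M_1)]$. For $\eta\in(0,1)$ and $x,y\ge0$,
$$\psi(x)y^2\le\eta^2x^2\psi(x)+y^2\psi(y/\eta)\le p\eta^2\{\Phi(x)+\eta^{-p}\Phi(y)\}.$$
Insert this in (\ref{carl}), with $\eta^2=4^{-p}/(3p^2)$.
\end{proof}

The next lemma is the main step in the proof of Theorem \ref{main2}. We regard the current law of a controlled process as a target, and differentiate in time the cost of F\"ollmer's drift to that target.

Let $X(t)=\int_0^tu(s)ds+B(t)$, where $u$ is bounded, continuous and adapted. For $t\in(0,T]$, $\theta\in(0,1)$ and $y\in\R^d$, put $\tau:=\theta t$ and
\begin{align*}
m(t,\theta,y)&:=E[g_{\theta(1-\theta)t}(y-\theta X(t))],\\
v(t,\theta,y)&:=D\log m(t,\theta,y)+y/\tau,\\
w(t,\theta,y)&:=m(t,\theta,y)^{-1}E[u(t)g_{\theta(1-\theta)t}(y-\theta X(t))],\\
J(t,\theta)&:=\int\phi(v)m\,dy.
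\end{align*}
Let $h:=h_{t,P^{X(t)}}$. The identity
\begin{equation}\label{kernel}
g_{\theta(1-\theta)t}(y-\theta z)=g_\tau(y)\frac{g_{t-\tau}(z-y)}{g_t(z)}
\end{equation}
shows that $m=h(\tau,\cdot)g_\tau$ and $v=D\log h(\tau,\cdot)$. Hence
\begin{equation}\label{FJ}
F_\Phi(t,P^{X(t)})=t\int_0^1J(t,\theta)d\theta.
\end{equation}

\begin{lemma}\label{lem:key}
Suppose that (A2) holds. For any $\delta\in(0,1/6]$ and $t\in(0,T)$,
$$\frac d{dt}\left(t\int_\delta^{1-\delta}J(t,\theta)d\theta\right)\le(C_p'+C_p'')E[\phi(u(t))].$$
\end{lemma}

\begin{proof}
{\it Step 1: regularity.} The function $m$ is positive and smooth in $(\theta,y)$. By It\^o's formula, $m$ and its $y$--derivatives are $C^1$ in $t$. Since $X-B$ is bounded, $m$ has Gaussian tails in $y$.

Fix $(t,\theta)$ and put $s:=\theta(1-\theta)t$. Let $E_y$ denote expectation with the weight $g_s(y-\theta X(t))/m$. Choose $R$ such that $|X(t)|\le R$ with probability at least $1/2$. Then
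$$E_y\left[e^{|y-\theta X(t)|^2/(2s)}\right]=\frac{(2\pi s)^{-d/2}}{m(t,\theta,y)}\le2e^{(|y|+R)^2/(2s)}.$$
So every moment of $X(t)$ under $E_y$ grows at most polynomially in $y$. The functions $v,w$ and all their $y$--derivatives are polynomials in $y$ and in moments of $(X(t),u(t))$ under $E_y$. They therefore have polynomial growth as well. These bounds are locally uniform in $(t,\theta)\in(0,T]\times(0,1)$. They justify the differentiations under the integral sign and the integrations by parts below.

{\it Step 2: the derivative in $\theta$.} Fix $t$, and regard $v,w$ as functions of $(\tau,y)$. Let $Y(\tau):=(\tau/t)X(t)+\beta(\tau)$, where $\beta$ is an independent Brownian bridge on $[0,t]$. Then $Y(\tau)$ has density $m$, and $w(\tau,Y(\tau))=E[u(t)|Y(\tau)]$. In its own filtration, $Y$ is the h--path process
$$dY(\tau)=v(\tau,Y(\tau))d\tau+d\tilde B(\tau).$$
By (\ref{kernel}), the functions $h$, $hv$ and $hw$ are annihilated by $\partial_\tau+\frac12\Delta$. Hence $v$ and $w$ are annihilated by $\partial_\tau+\frac12\Delta+\langle v,D\rangle$. It follows that
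$$M(\tau):=v(\tau,Y(\tau)),\qquad N(\tau):=w(\tau,Y(\tau))$$
are martingales on $[\delta t,(1-\delta)t]$ with moments of all orders. Their differentials are $dM=\sum_j\partial_jv\,d\tilde B_j$ and $dN=\sum_j\partial_jw\,d\tilde B_j$. Since $J=E[\phi(M(\tau))]$, It\^o's formula gives
\begin{equation}\label{dtheta}
\partial_\theta J=\frac t2\int\sum_j\langle D^2\phi(v)\partial_jv,\partial_jv\rangle m\,dy\ge0.
\end{equation}

{\it Step 3: the derivative in $t$.} Now fix $\theta$. Then $m$ is the density of $\theta X(t)+\sqrt{\theta(1-\theta)}B'(t)$, where $B'$ is an independent Brownian motion. Hence
$$\partial_tm=\frac\theta2\Delta m-\theta\dv(wm)=-\dv(cm),\qquad c:=\theta\left(w-\frac v2\right)+\frac y{2t}.$$
Put $\mathcal D:=\partial_t+\langle c,D\rangle$, so that $\mathcal D\log m=-\dv c$. Differentiating in $y_i$ gives
\begin{align*}
\mathcal D\partial_i\log m&=-\frac1m\sum_j\partial_j(m\partial_ic_j)\\
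&=-\frac\theta m\sum_j\partial_j\left(m\,\partial_i\left(w_j-\frac{v_j}2\right)\right)-\frac1{2t}\left(v_i-\frac{y_i}\tau\right).
\end{align*}
We also have
$$\mathcal D\frac{y_i}\tau=\frac{c_i}\tau-\frac{y_i}{t\tau}=\frac1t\left(w_i-\frac{v_i}2\right)-\frac{y_i}{2t\tau}.$$
When we add the two identities, the terms in $y_i$ cancel:
$$\mathcal Dv_i=-\frac\theta m\sum_j\partial_j\left(m\,\partial_i\left(w_j-\frac{v_j}2\right)\right)+\frac{w_i-v_i}t.$$
By the continuity equation, $\partial_tJ=\int\langle D\phi(v),\mathcal Dv\rangle m\,dy$. We integrate by parts and use $\partial_iv_j=\partial_jv_i$ to get
\begin{equation}\label{dt}
\begin{split}
\partial_tJ&=\theta\int\sum_j\left\langle D^2\phi(v)\partial_jv,\,Dw_j-\frac12\partial_jv\right\rangle m\,dy\\
&\quad+\frac1t\int\langle D\phi(v),w-v\rangle m\,dy.
\end{split}
\end{equation}

{\it Step 4: conclusion.} For a nonnegative definite matrix $A$ and vectors $\xi,\zeta$, we have
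$$\langle A\xi,\zeta-\xi/2\rangle\le-\tfrac14\langle A\xi,\xi\rangle+\langle A\zeta,\zeta\rangle.$$
Thus (\ref{dt}), (\ref{dtheta}) and (\ref{Phi}) imply
\begin{equation}\label{comb}
\begin{split}
\partial_t(tJ)&\le\int\{\phi(v)+\langle D\phi(v),w-v\rangle\}m\,dy-\frac\theta2\partial_\theta J\\
&\quad+(p-1)t\int\psi(|v|)\|Dw\|^2m\,dy.
\end{split}
\end{equation}
Integrate over $\theta\in[\delta,1-\delta]$. Since $J(t,\cdot)$ is nondecreasing and $\delta\le1/6$, an integration by parts gives
$$-\int_\delta^{1-\delta}\frac\theta2\partial_\theta J\,d\theta\le-\frac13J(t,1-\delta)+\frac12\int_\delta^{1-\delta}J\,d\theta.$$
The integral of the last term in (\ref{comb}) is $(p-1)E[\int_{\delta t}^{(1-\delta)t}\psi(|M|)d\langle N\rangle]$. By Lemma \ref{lem:mart}(ii) and Jensen's inequality, this is at most
$$\frac13J(t,1-\delta)+C_p''E[\phi(u(t))].$$
The two terms in $J(t,1-\delta)$ cancel. Apart from $C_p''E[\phi(u(t))]$, what remains is
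$$\int_\delta^{1-\delta}\int\left\{\frac32\phi(v)+\langle D\phi(v),w-v\rangle\right\}m\,dyd\theta.$$
This is at most $C_p'E[\phi(u(t))]$, by Lemma \ref{lem:mart}(i) and Jensen's inequality.
\end{proof}

\section{Proof}\label{sec:4}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. In the first proof, $C$ denotes constants with the dependence stated in Theorem \ref{main1}.

\begin{proof}[Proof of Theorem \ref{main1}]
For the lower estimates, take $X\in\cA_T(P,Q)$ with
$$U:=E\left[\int_0^T|u_X(t)|^rdt\right]<\infty.$$
H\"older's and the Burkholder--Davis--Gundy inequalities give
$$\|X(T)-X(0)\|_r\le T^{1-1/r}U^{1/r}+CT^{1/2}.$$
This proves (\ref{low2}). Steps 1--3 prove (\ref{low1}), and Step 4 proves (\ref{up}).

{\it Step 1: freezing the coefficients.} Choose $\theta=\theta(d,r)\in(0,1/2]$ with $C_0\theta^{1/r}\le1/2$, where $C_0$ is the constant of Lemma \ref{lem:bern}. For $k\ge0$, put
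$$s_k:=\theta^kT,\qquad t_k:=T-s_k,\qquad A_k(x):=\int_{t_k}^Ta(t,x)dt.$$
For $0\le\tau<\lambda s_k$, define the smooth positive density
$$q_{k,\tau}(y):=E\left[g_{A_k(X(t_k))-\tau I}(y-X(t_k))\right].$$
Then
\begin{equation}\label{semi}
q_{k,\tau}=q_{k,\tau'}*g_{\tau'-\tau},\quad0\le\tau<\tau'<\lambda s_k.
\end{equation}
Put
$$e_k:=E\left[\int_{t_k}^{t_{k+1}}|u_X(t)|^rdt\right]^{1/r},\qquad\varepsilon_k:=e_k+Ks_k^{1/r},\qquad\gamma:=\frac12-\frac1r>0.$$
Since $K^rT=(K^2T)^{r/2}T^{1-r/2}$, we have
\begin{equation}\label{eps}
\sum_k\varepsilon_k^r\le C(U+T^{1-r/2}).
\end{equation}
We claim that
\begin{equation}\label{step}
\dd(q_{k,\tau},q_{k+1,\tau})\le Cs_k^\gamma\varepsilon_k,\quad0\le\tau\le\tfrac34\lambda s_{k+1}.
\end{equation}
To see this, let
$$\xi_k:=X(t_k)+\int_{t_k}^{t_{k+1}}\sigma(t,X(t_k))dB(t).$$
Given $\mathcal F_{t_k}$, it is Gaussian with mean $X(t_k)$ and covariance $(A_k-A_{k+1})(X(t_k))$. Therefore
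$$q_{k,\tau}(y)=E\left[g_{A_{k+1}(X(t_k))-\tau I}(y-\xi_k)\right].$$
We compare this with the definition of $q_{k+1,\tau}$. Both covariance matrices lie between $\frac14\lambda s_{k+1}I$ and $\Lambda s_{k+1}I$, and $A_{k+1}$ is Lipschitz with constant $CKs_{k+1}$. By Lemma \ref{lem:basic}(ii)--(iii),
$$\dd(q_{k,\tau},q_{k+1,\tau})\le Cs_{k+1}^{-1/2}\|X(t_{k+1})-\xi_k\|_r+CK\|X(t_{k+1})-X(t_k)\|_r.$$
H\"older's and the Burkholder--Davis--Gundy inequalities give
\begin{align*}
\kappa_k:=\sup_{t_k\le t\le t_{k+1}}\|X(t)-X(t_k)\|_r&\le s_k^{1-1/r}e_k+Cs_k^{1/2},\\
\|X(t_{k+1})-\xi_k\|_r&\le s_k^{1-1/r}e_k+CKs_k^{1/2}\kappa_k.
\end{align*}
Since $Ks_k^{1/2}\le C$, the claim (\ref{step}) follows.

{\it Step 2: contraction across scales.} Put
$$j_k:=\{s_kI_r(q_{k,\lambda s_k/2})\}^{1/r}.$$
By (\ref{semi}) and Lemma \ref{lem:basic}(i),
\begin{equation}\label{jk}
j_0\le CT^{-\gamma},\qquad I_r(q_{k,\tau})^{1/r}\le s_k^{-1/r}j_k\quad\hbox{for }0\le\tau\le\lambda s_k/2.
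\end{equation}
Take $\tau:=\frac34\lambda s_{k+1}$, which is less than $\lambda s_k/2$. Then $q_{k+1,\lambda s_{k+1}/2}=q_{k+1,\tau}*g_{\lambda s_{k+1}/4}$. Apply (\ref{bern}) with $q=q_{k+1,\tau}$, $q'=q_{k,\tau}$ and $s=\lambda s_{k+1}/4$. Using (\ref{step}) and (\ref{jk}), we get
$$j_{k+1}\le C_0\theta^{1/r}j_k+Cs_{k+1}^{-\gamma}s_k^\gamma\varepsilon_k\le\frac12j_k+C\varepsilon_k.$$
Young's convolution inequality and (\ref{eps}) now give
\begin{equation}\label{sumj}
\sum_kj_k^r\le C(U+T^{1-r/2}).
\end{equation}

{\it Step 3: the terminal density.} Since $\gamma>0$, (\ref{step}) with $\tau=0$ shows that $\{q_{k,0}^{1/r}\}$ is a Cauchy sequence in $L^r(\R^d)$. Hence $q_{k,0}$ converges in $L^1$ to a probability density $q$. On the other hand, $q_{k,0}\,dx\to Q$ weakly, because $X(t_k)\to X(T)$ and $A_k\to0$ uniformly. Thus $Q=q\,dx$, and
$$\dd(q,q_{k,0})\le Cs_k^\gamma\tilde\varepsilon_k,\qquad\tilde\varepsilon_k:=\sum_{i\ge0}\theta^{i\gamma}\varepsilon_{k+i},\qquad\sum_k\tilde\varepsilon_k^r\le C\sum_k\varepsilon_k^r.$$
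For $s_{k+1}<|h|^2\le s_k$, (\ref{mod}) and (\ref{jk}) give
$$\omega_q(h)\le Cs_k^\gamma(\tilde\varepsilon_k+j_k).$$
The integral of $|h|^{2-d-r}$ over this annulus is at most $Cs_k^{1-r/2}=Cs_k^{-\gamma r}$. For $|h|^2>T$ we use $\omega_q\le2$. Altogether,
$$N_r(Q)\le C\sum_k(\tilde\varepsilon_k+j_k)^r+CT^{1-r/2}\le C(U+T^{1-r/2}),$$
by (\ref{eps}) and (\ref{sumj}). This proves (\ref{low1}).

{\it Step 4: the upper estimate.} We may assume that $\T_r(P,Q)$ and $N_r(Q)$ are finite. Put $\tau:=\varepsilon T$. Let $X^0$ solve (\ref{sde}) with zero drift and initial law $P$, and put $R:=P^{X^0(\tau)}$. Since $V_r(\tau,P,R)=0$, the estimates (\ref{low1})--(\ref{low2}) on $[0,\tau]$ and the triangle inequality for $\T_r^{1/r}$ give
\begin{equation}\label{R}
N_r(R)\le C\tau^{1-r/2},\qquad\T_r(R,Q)^{1/r}\le\T_r(P,Q)^{1/r}+C\tau^{1/2}.
\end{equation}
Let $(Y,Z)$ be an optimal coupling for $\T_r(R,Q)$, and let $G$ be an independent standard Gaussian vector. Put
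$$\zeta(t):=Y+\frac{t-2\tau}{T-3\tau}(Z-Y)+\sqrt\tau G.$$
Define a weakly continuous curve from $P$ to $Q$ by
\begin{equation}\label{curve}
\rho_t:=\begin{cases}
P^{X^0(t)},&0\le t\le\tau,\\
R*g_{t-\tau},&\tau<t\le2\tau,\\
P^{\zeta(t)},&2\tau<t\le T-\tau,\\
Q*g_{T-t},&T-\tau<t<T,
\end{cases}\qquad\rho_T:=Q.
\end{equation}
On the first interval, $\rho$ solves (\ref{FP}) with $b=0$. On the other three, $\rho_t$ has a smooth positive density, and $\partial_t\rho+\dv(w\rho)=0$ with, respectively,
$$w=-\frac12D\log\rho_t,\qquad w=\frac{E[Z-Y|\zeta(t)=x]}{T-3\tau},\qquad w=\frac12D\log\rho_t.$$
On these intervals (\ref{FP}) therefore holds with
\begin{equation}\label{drift}
b:=w+\frac12aD\log\rho_t+\frac12\dv a,\qquad(\dv a)_i:=\sum_j\partial_ja_{ij}.
\end{equation}
Here $|\dv a|\le CK$ almost everywhere. By (\ref{heat}), Lemma \ref{lem:basic}(i) and (\ref{R}),
\begin{align*}
\int_\tau^TI_r(\rho_t)dt&\le C\{N_r(R)+T\tau^{-r/2}+N_r(Q)\}\\
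&\le C\{N_r(Q)+\varepsilon^{-r/2}T^{1-r/2}\}.
\end{align*}
By Jensen's and Minkowski's inequalities,
\begin{align*}
\left(\int_0^T\int|b|^rd\rho_tdt\right)^{1/r}&\le(T-3\tau)^{1/r-1}\T_r(R,Q)^{1/r}\\
&\quad+C\left(\int_\tau^TI_r(\rho_t)dt\right)^{1/r}+CKT^{1/r}.
\end{align*}
In view of (\ref{R}), this is bounded by the right side of (\ref{up}). Lemma \ref{lem:sup} provides $X\in\cA_T(P,Q)$ with drift $b(t,X(t))$ and marginals $\rho_t$. This proves (\ref{up}), and also that (ii) implies (iii). Finally, (iii) implies (i) by definition, and (i) implies (ii) by (\ref{low1})--(\ref{low2}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
Suppose that $N_r(Q)<\infty$. Multiply (\ref{up}) by $T^{1-1/r}$, and let first $T\to0$ and then $\varepsilon\to0$. Together with (\ref{low2}), this gives the first limit.

The time change $t\mapsto t/\eta$ gives
$$V_r^\eta(T,P,Q)=\eta^{r-1}\tilde V_r(\eta T,P,Q),$$
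where $\tilde V_r$ is defined with the matrix $\sigma(t/\eta,x)$. This matrix satisfies (A1) with the same constants. So the same argument gives the second limit, and (\ref{low1}) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $C_p:=C_p'+C_p''$. For $\Phi(s)=s^r$, this is $e+(3r)^r/3\le(3r)^r$. We may assume that the right side of (\ref{foll}) is finite.

Suppose first that $X(0)=0$. Put
$$\hat u_n(s):=u_X(s)1_{\{|u_X(s)|\le n\}}\ \hbox{ for }s\ge1/n,\qquad\hat u_n(s):=0\ \hbox{ for }s<1/n,$$
and
$$u_n(t):=n\int_{t-1/n}^t\hat u_n(s)ds,\qquad X_n(t):=\int_0^tu_n(s)ds+B(t).$$
Then $u_n$ is bounded, continuous and adapted. By Jensen's inequality, $\int_0^T\phi(u_n)dt\le\int_0^T\phi(u_X)dt$. By dominated convergence, $X_n(T)\to X(T)$ almost surely.

For $t\le1/n$ we have $X_n(t)=B(t)$, so the function $J(t,\cdot)$ associated with $X_n$ vanishes. Integrate the inequality of Lemma \ref{lem:key} in $t$, and let $\delta\to0$. By (\ref{FJ}),
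$$F_\Phi(T,P^{X_n(T)})\le C_pE\left[\int_0^T\phi(u_X(t))dt\right].$$
The kernel $z\mapsto g_{T-t}(z-y)/g_T(z)$ and its gradient in $y$ are bounded and continuous. Hence $h_{T,Q}$ and $Dh_{T,Q}$ depend continuously on $Q$, pointwise in $(t,y)$, for the weak topology. Fatou's lemma now gives (\ref{foll}) for $P=\delta_0$.

For general $P$, take a regular conditional law of $(B,\int_0^\cdot u_Xds)$ on path space given $X(0)=x$. Since $X(0)$ is $\mathcal F_0$--measurable, $B$ remains a Brownian motion for the canonical filtration under this law, for $P$--a.e.\ $x$. Apply the case just proved to $X-x$, and integrate with respect to $P(dx)$. This proves (\ref{foll}), and hence the second inequality in (\ref{static}).

If $\int F_\Phi(T,\mu_x)P(dx)<\infty$, then the drift of $X^\mu$ is integrable on $[0,T]$. Thus $X^\mu\in\cA_T(P,Q)$, which gives the first inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Phi}]
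We use (\ref{Phi}) throughout. By Lemma \ref{lem:basic}(i), the upper limit $1$ in (\ref{crit}) may be replaced by any positive number.

Suppose that (\ref{crit}) holds. Use the curve (\ref{curve}) with $\tau=T/4$, where now $(Y,Z)$ is a coupling of $R=P*g_\tau$ and $Q$ with $E[\phi(Z-Y)]<\infty$. The drift (\ref{drift}) vanishes up to time $2\tau$. Its cost on the third interval is finite by Jensen's inequality and Lemma \ref{lem:basic}(i). Its cost on the last interval is $\int_0^\tau I_\Phi(Q*g_s)ds$. So $V_\Phi(T,P,Q)<\infty$ by Lemma \ref{lem:sup}.

Conversely, let $X\in\cA_T(P,Q)$ have finite cost, and put $\mu:=P^{(X(0),X(T))}$. With the notation of (\ref{bridge}), Jensen's inequality gives $E[\phi(Z-Y)]<\infty$. Hence $\T_\Phi(P,Q)<\infty$. By Theorem \ref{main2}, the drift of $X^\mu$,
$$\hat u(t)=E\left[\frac{Z-X^\mu(t)}{T-t}\,\Big|\,Y,X^\mu(t)\right]=E\left[\frac{Z-Y}T-\frac{\beta(t)}{T-t}\,\Big|\,Y,X^\mu(t)\right],$$
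has finite cost. The random variable
$$\zeta:=Y+\frac Tt(X^\mu(t)-Y)=Z+\frac Tt\beta(t)$$
is a function of $(Y,X^\mu(t))$. It has density $Q*g_s$, where $s:=T(T-t)/t$. Therefore
$$D\log(Q*g_s)(\zeta)=E\left[-\frac{\beta(t)}{T-t}\,\Big|\,\zeta\right]=E\left[\hat u(t)-\frac{Z-Y}T\,\Big|\,\zeta\right].$$
It follows that
$$I_\Phi(Q*g_s)\le2^pE[\phi(\hat u(t))+\phi((Z-Y)/T)].$$
As $t$ runs over $(T/2,T)$, $s$ runs over $(0,T)$ and $|ds/dt|\le4$. Integration gives $\int_0^TI_\Phi(Q*g_s)ds<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Here $K=0$, so the constant in Theorem \ref{main1} depends only on $d$ and $r$. For $P',R\in\cP_r(\R^d)$, (\ref{low1}) and (\ref{up}) give
\begin{equation}\label{bounds}
C^{-1}N_r(R)\le\liminf_{T\to\infty}V_r(T,P',R)\le\limsup_{T\to\infty}V_r(T,P',R)\le CN_r(R).
\end{equation}
If $N_r(Q)=\infty$, the limit is thus infinite for every $P$. Otherwise put $\ell:=\liminf_{T\to\infty}V_r(T,P,Q)<\infty$.

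For $n\ge1$, choose $T>n^2$ and $X\in\cA_T(P,Q)$ with cost at most $\ell+1/n$. On one of the intervals $[(i-1)n,in]$, $1\le i\le n$, the cost of $X$ is at most $(\ell+1)/n$. Let $R:=P^{X(in)}\in\cP_r(\R^d)$. Applying (\ref{low1}) on that interval gives
$$N_r(R)\le C\{(\ell+1)/n+n^{1-r/2}\}.$$
We also have $V_r(T-in,R,Q)\le\ell+1/n$. By (\ref{glue}) and (\ref{bounds}), for any $P'\in\cP_r(\R^d)$,
$$\limsup_{T'\to\infty}V_r(T',P',Q)\le C\{(\ell+1)/n+n^{1-r/2}\}+\ell+1/n.$$
Let $n\to\infty$. Since $P$ and $P'$ are arbitrary, the limit exists and is independent of $P$. Its comparison with $N_r(Q)$ is (\ref{bounds}).

It remains to prove (\ref{long}). Lemma \ref{lem:sup}, applied to $\rho_t=Q*g_{S-t}$ and $b=D\log\rho_t$, gives
$$V_r(S,Q*g_S,Q)\le\int_0^SI_r(Q*g_s)ds.$$
Since $V_r(S,Q,Q*g_S)=0$, (\ref{low1}) gives $N_r(Q*g_S)\le CS^{1-r/2}$. By (\ref{glue}) and (\ref{bounds}),
$$\mathcal S_r(Q)\le CS^{1-r/2}+\int_0^SI_r(Q*g_s)ds.$$
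Letting $S\to\infty$ yields the first inequality.

For the second, put
$$m_{T,s}(y):=\int g_{s(T-s)/T}(y-(1-s/T)z)Q(dz),\quad0<s<T.$$
By (\ref{kernel}) and Theorem \ref{main2},
$$\int_0^T\int\left|D\log m_{T,s}(y)+\frac y{T-s}\right|^rm_{T,s}(y)dyds=F_r(T,Q)\le(3r)^rV_r(T,\delta_0,Q).$$
As $T\to\infty$, $m_{T,s}$ and its gradient converge pointwise to $Q*g_s$ and its gradient. Fatou's lemma gives the second inequality in (\ref{long}).
\end{proof}

\end{document}
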